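\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbf Q}\newcommand{\Z}{\mathbf Z}\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}\newcommand{\A}{\mathbf A}\newcommand{\T}{\mathbf T}
\newcommand{\Qlb}{\overline{\Q}_\ell}\newcommand{\Gm}{\mathbf G_m}
\newcommand{\cH}{\mathcal H}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}\newcommand{\cU}{\mathcal U}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cA}{\mathcal A}\newcommand{\cO}{\mathcal O}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\GU}{\mathrm{GU}}\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm U}\newcommand{\Sh}{\mathrm{Sh}}\newcommand{\Frob}{\mathrm{Frob}}
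\newcommand{\CG}{{}^CG}\newcommand{\hG}{\widehat G}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Limits of Galois representations and the Buzzard--Gee conjecture in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group of type $A$ over a totally real field. Let $\pi$ be a $C$-algebraic cuspidal automorphic representation of $G$ whose archimedean components are discrete series or non-degenerate limits of discrete series. For every prime $\ell$, we construct a Galois representation valued in ${}^CG(\Qlb)$ that agrees with the prediction of Buzzard--Gee at every real place and, up to Frobenius semisimplification, at every unramified place not dividing $\ell$. This extends a theorem of Berger--Weiss for $\U(a,b)$ and includes the similitude groups $\GU(a,b)$, which they left open.
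\end{abstract}

\section{Introduction}

The Galois representation $\rho_f$ of a classical eigenform records the Hecke eigenvalue $a_p$ at each unramified prime. Its restriction to an imaginary quadratic field records less: at an inert prime it sees only $a_p^2$. To construct $\rho_f$ from this restriction, one would have to show that infinitely many signs fit together. Problems of this kind separate the known $\GL_n$-valued Galois representations from those that Buzzard--Gee \cite{BG} predict for general reductive groups.

We solve these problems for groups of \emph{type $A$}, that is, groups whose adjoint quotient is geometrically a product of groups $\mathrm{PGL}_n$.

\begin{theorem}\label{main}
Let $G$ be a connected reductive group of type $A$ over a totally real field $k$. Let $\pi$ be a $C$-algebraic cuspidal automorphic representation of $G(\A_k)$. Suppose that each archimedean component of $\pi$ is, up to twist, a discrete series or a non-degenerate limit of discrete series. Then, for every prime $\ell$ and every isomorphism $\Qlb\cong\C$, there is a continuous homomorphism
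\[R_\pi:\Gal(\overline k/k)\to\CG(\Qlb),\]
compatible with the projection to the Galois group, with the following properties.
\begin{enumerate}
\item Its composite with $d:\CG\to\Gm$ is the cyclotomic character.
\item At every place $v\nmid\ell$ where $G$ and $\pi$ are unramified, $R_\pi$ is unramified and the semisimple part of $R_\pi(\Frob_v)$ is conjugate to the Satake parameter of $\pi_v$ in $\CG$.
\item At every real place, the image of complex conjugation lies in the conjugacy class predicted by \cite[Conj.~5.3.4]{BG}.
\end{enumerate}
\end{theorem}

Berger--Weiss \cite[Theorem 1.1]{BW} proved this for $G=\U(a,b)$ and for primes $\ell$ at which $\pi$ is unramified, with (2) at places above unramified rational primes. They build on the $\GL_n$-valued representations of Goldring--Koskivirta \cite{GK}. See also Pilloni--Stroh \cite{PS} for these representations, and Boxer--Pilloni \cite{BP} for their properties at $\ell$. For $\GL_2$, Theorem \ref{main} is the known result on Hilbert modular forms \cite{Tay89,Jar}; non-paritious weights are discussed in \cite{DLP}. Here we allow every $\ell$, every inner form and every centre.

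\subsection{The sign at an inert place}

The essential case is $G=\GU(a,b)$, attached to a CM extension $F/F^+$, with $a+b=2m$. The representation of $\Gal(\overline F/F)$ attached to $\pi$ then has two natural extensions valued in $\CG$, and at an inert place each of them matches $\pi$ only up to a sign. Berger--Weiss point out that they cannot show that either extension is correct at all unramified places, even for discrete series \cite[\S2.5]{BW}. They also explain why the invariant theory of $\CG$ obstructs their limit argument \cite[\S3.6]{BW}.

The missing sign is that of the eigenvalue $a_v(\pi)$ of the Hecke operator attached to the minuscule cocharacter $(1^m,0^m;1)$. Composing $R_\pi$ with the representation $r$ of \S\ref{sec:CGU} gives the following concrete form of our result.

\begin{theorem}
Let $\pi$ be as in Theorem \ref{main}, with $G=\GU(a,b)$ and $a+b=2m$. For every $\ell$, there is a continuous $\ell$-adic representation of $\Gal(\overline F/F^+)$ of dimension $\binom{2m}m$ in which $\Frob_v$ has trace $a_v(\pi)$ at every unramified place $v\nmid\ell$, split or inert.
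\end{theorem}

The closest earlier results are those of Kottwitz \cite{Kot92} and Morel \cite{Mor}, which compute such traces in the cohomology of certain unitary Shimura varieties. There is also the work of Kret--Shin \cite{KS1,KS2}, who treat cohomological representations of symplectic and orthogonal similitude groups with a Steinberg component.

\subsection{Our method}

Like Berger--Weiss, we take limits using Lafforgue's pseudocharacters. Their values need not lie in the Hecke algebra. However, by a theorem of Vinberg they are integral over it, and this suffices (Section \ref{sec:limits}). For related uses of such finiteness theorems, see \cite{PQ}.

In Section \ref{sec:cong} we show that $\pi$ is a limit of forms on a definite inner form of $G$. This combines Scholze's substitutes for the Hasse invariant \cite{Sch}, applied to coherent cohomology in \cite{PS}, with Serre's idea of evaluating modular forms on the supersingular locus \cite{Ser96,How}.

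Section \ref{sec:def} treats definite groups. Forms that are supercuspidal at $\ell$ are dense by \cite{EP,FiS}, and we use the types from Beuzart-Plessis's appendix to \cite{FiS}. We choose them so that their endoscopic transfers vanish and their transfers to inner forms are positive. The trace formula of Kisin--Shin--Zhu \cite{KSZ} then expresses a multiple of $a_v$ as a positive combination of traces of Galois representations. This forces the signs to agree when the monodromy is sufficiently generic, and we show that the generic forms are still dense. Finitely many inert places, and none when $F^+=\Q$, require in addition the Eichler--Shimura relation of \cite{DHKZ}. The endoscopic classification is not used.

\section{Preliminaries}

\subsection{Notation}

Fix $\ell$ and $\Qlb\cong\C$, and let $\C_\ell$ be the completion of $\Qlb$. We write $\Gamma_k$ for the absolute Galois group of $k$ and $\epsilon$ for the cyclotomic character. Frobenius elements are geometric, and $q_v$ is the size of the residue field at $v$. The finite ad\`eles of $k$ are $\A_f=\A_f^\ell\times k_\ell$. For a $k$-group $G$, put $G(k)^+=G(k)\cap G(k\otimes\R)^\circ$.

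\subsection{The $C$-group and Hecke eigensystems}\label{sec:C}

Let $G$ be connected reductive over $k$, and let $\delta$ be half the sum of the positive roots. Then
\[\CG=\frac{\hG\times\Gm}{\langle(2\delta(-1),-1)\rangle}\rtimes\Gal(k'/k),\qquad d(g,\mu)=\mu^2,\]
where $k'/k$ is the finite extension through which $\Gamma_k$ acts on $\hG$ \cite[\S5.3]{BG}. Conjugacy always means $\hG$-conjugacy. Two elements have conjugate semisimple parts if and only if all invariant regular functions agree on them.

Let $S$ be a finite set of finite places containing those above $\ell$, and fix hyperspecial subgroups $K_v$ for $v\notin S$. Let $\cH=\bigotimes'_{v\notin S}\cH_v$ be the spherical Hecke algebra over $\Z_\ell$. An \emph{eigensystem} is a $\Z_\ell$-algebra homomorphism $x:\cH\to\Qlb$. Its Satake parameter $s_v(x)\in\CG$ is the usual one multiplied by $(1,q_v^{-1/2})$.

In this normalisation, the Satake isomorphism is defined over $\Z[1/q_v]$ \cite{Zhu}. So, for each $f\in\Z[\CG]^{\hG}$, there is $T_{f,v}\in\cH_v$ with
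\begin{equation}\label{satake}
x(T_{f,v})=f(s_v(x))\quad\text{for all }x.
\end{equation}

\begin{definition}
A \emph{parameter} is a continuous homomorphism $R:\Gamma_k\to\CG(\Qlb)$ over $\Gal(k'/k)$ with $d\circ R=\epsilon$.
\begin{itemize}
\item It is \emph{odd} if every complex conjugation acts on $\operatorname{Lie}\hG^{\rm der}$ with trace $-\operatorname{rank}\hG^{\rm der}$.
\item It \emph{matches} $x$ at $v$ if it is unramified at $v$ and $R(\Frob_v)^{\rm ss}$ is conjugate to $s_v(x)$.
\end{itemize}
An eigensystem is \emph{Galois} if some odd parameter matches it at every $v\notin S$.
\end{definition}

By $(g,\mu)\mapsto g\cdot2\delta(\mu)^{-1}$, a parameter is the same as a $1$-cocycle in $\hG$ for the Galois action twisted by $\delta\circ\epsilon:\Gamma_k\to\hG^{\rm ad}$. Hence these notions are compatible with products and, by Shapiro's lemma, with restriction of scalars between totally real fields.

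\begin{lemma}\label{oneplace}
Suppose that, for each $v_1\notin S$, some odd parameter matches $x$ at $v_1$ and at almost all other places. Then $x$ is Galois.
\end{lemma}

\begin{proof}
After semisimplifying, we may assume that these parameters are completely reducible. By Chebotarev's theorem, any two of them agree on all invariant functions. In a faithful representation of $\CG$ they are therefore semisimple with equal traces, so they have the same kernel. Thus each matches $x$ wherever the other does.
\end{proof}

\subsection{Unitary groups}\label{sec:unitary}

Let $F/F^+$ be a CM extension. Let $B$ be a central simple $F$-algebra of degree $n\ge2$ with an involution $*$ of the second kind. Define
\[\GU(B)=\{g:\nu(g):=gg^*\in\Gm\},\]
with its usual subgroups $\U(B)$ and $\SU(B)$. The reduced norm and $\nu$ identify $\GU(B)/\SU(B)$ with a torus $D_0$ that depends only on $F$ and $n$. The groups $\SU(B)$ and $\GU(B)$ satisfy weak approximation.

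More generally, we allow $F^+$ to be a finite product of totally real extensions of $k$. We then choose $F$ and $B$ on each factor and restrict scalars to $k$. A \emph{standard group} is a $k$-group of the form
\[G(B)=\GU(B)\times_{D_0}D,\]
where $D\to D_0$ is a homomorphism of $k$-tori. Its derived group is $\SU(B)$ and its abelianisation is $D$.

Let $v$ be a finite place of $F^+$. We call $X\in\operatorname{Lie}\GU(B)(F_v^+)$ \emph{irreducible} if its reduced characteristic polynomial is irreducible over $F_w$ for each $w\mid v$. Such elements are regular elliptic, and they form an open set that is stable under scaling. Since elliptic tori transfer to all inner forms, the same irreducible characteristic polynomials occur in every inner form. Irreducible elements exist in $\operatorname{Lie}\SU(B)$: use the unitary torus of $E^+\otimes_{F^+}F$, where $E^+/F_v^+$ has degree $n$ and is linearly disjoint from $F_w$.

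\subsection{The $C$-group of $\GU(B)$}\label{sec:CGU}

Let $k=F^+$ and $G=\GU(B)$. Then $\hG=\GL_n\times\Gm$, and the non-trivial element $c\in\Gal(F/F^+)$ acts by
\[c(g,\lambda)=(\Phi g^{-t}\Phi^{-1},\lambda\det g),\]
where $\Phi$ is antidiagonal with alternating entries $\pm1$. We write elements of $(\CG)^\circ$ as $(g,\lambda,\mu)$, and put $-s=(1,-1,1)s$. Forgetting $\lambda$ gives ${}^C\U(B)$.

The functions $A=g\mu^{1-n}$, $\lambda$ and $d$ identify $(\CG)^\circ$ with $\GL_n\times\Gm\times\Gm$. In these coordinates, $c$ acts by
\[A\mapsto d^{1-n}\Phi A^{-t}\Phi^{-1},\qquad \lambda\mapsto\lambda\,d^{n(n-1)/2}\det A.\]
A parameter therefore restricts on $\Gamma_F$ to a triple $(\rho,\lambda,\epsilon)$.

\begin{lemma}\label{lifts}
Every parameter of $\U(B)$ or $\GU(B)$ is odd. Let $\overline R$ be a parameter of $\U(B)$, and let $\lambda$ be a character of $\Gamma_F$ with $\lambda^c=\lambda\epsilon^{n(n-1)/2}\det\rho$. Then $\overline R$ has exactly two lifts to $\CG$ with this $\lambda$, and they differ by a sign on $\Gamma_{F^+}\setminus\Gamma_F$.
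\end{lemma}

\begin{proof}
An involution over $c$ with $d=-1$ has $A=P\Phi^{-1}$ with $P$ symmetric. It acts on $\mathfrak{sl}_n$ by $X\mapsto-PX^tP^{-1}$, which has trace $1-n$.

Write $\Gamma_{F^+}=\Gamma_F\rtimes\langle c\rangle$ for a complex conjugation $c$. Given the relation on $\lambda$, a lift of $\overline R$ is the same as a lift of $\overline R(c)$ to an involution. This prescribes the square of its $\lambda$-coordinate.
\end{proof}

If $n=2m$, define
\[r(g,\lambda,\mu)=\lambda\mu^{-m^2}\textstyle\bigwedge^m g.\]
We extend $r$ to $\CG$ by letting $c$ fix a highest weight vector. Then $\tr r(s_v(\pi))=a_v(\pi)$.

\begin{lemma}\label{inert}
Let $s,s'\in\CG$ be semisimple elements over $c$ such that $d(s)=d(s')$ and $s^2$ is conjugate to $s'^2$. Then $s'$ is conjugate to $s$ or to $-s$. If $n$ is odd, or if $n$ is even and $\tr r(s)=0$, then $s$ is conjugate to $-s$.
\end{lemma}

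\begin{proof}
We may take $s=(t,\lambda,\mu)c$ with $t$ diagonal, and likewise for $s'$, with the same $\mu$. Conjugation by $\diag(a_i)$ multiplies $t_i$ by $a_ia_{n+1-i}$ and divides $\lambda$ by $\prod a_i$. So we may take $t=\diag(u_1,\dots,u_m,1,\dots,1)$ with $m=\lfloor n/2\rfloor$.

The matrix part of $s^2$ has eigenvalues $u_i^{\pm1}$, together with $1$ if $n$ is odd, and its $\lambda$-coordinate is $\lambda^2\prod u_i$. The relative Weyl group permutes and inverts the $u_i$. This proves the first claim.

If $n$ is odd, conjugation by the matrix $-1$ sends $s$ to $-s$. If $n$ is even, then $\tr r(s)=\lambda\mu^{-m^2}\prod(1+u_i)$. Suppose that $u_i=-1$. Conjugate by the $c$-fixed Weyl element exchanging $i$ and $n+1-i$, and then by the diagonal matrix with $-1$ in position $i$ and $1$ elsewhere. The result is $-s$.
\end{proof}

\subsection{Galois representations in regular weight}

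The next theorem combines base change (\cite[Cor.~5.3]{Lab11}, and \cite{Mor,Shi} when $F^+=\Q$), the Galois representations of \cite{CH}, and the sign theorem of \cite{BC}. The translation to $C$-groups is in \cite[\S2.5]{BW}.

\begin{theorem}\label{known}
Let $\pi$ be a cuspidal automorphic representation of a quasi-split unitary group for $F/F^+$. Suppose that $\pi$ is cohomological for a representation $\xi$ of regular highest weight. Then there is a parameter matching $\pi$ at every $v\nmid\ell$ where the group and $\pi$ are unramified. The associated $\rho$ is semisimple and Hodge--Tate. Up to sign and a common shift, its labelled weights are the entries of the infinitesimal character of $\xi$.
\end{theorem}

\section{Lafforgue pseudocharacters and limits}\label{sec:limits}

In this section, $G$ is any connected reductive group. Let $Y$ be a set of eigensystems whose images are finite over $\Z_\ell$. Let $\T(Y)$ be the closure of the image of $\cH$ in the compact ring $\prod_{y\in Y}y(\cH)$.

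\begin{definition}
An eigensystem $x$ is a \emph{limit} of $Y$ if it factors through a continuous homomorphism $\T(Y)\to\C_\ell$. Equivalently, for each $\varepsilon>0$ there is a finite set $Y'\subset Y$ such that $|x(t)|\le\varepsilon$ whenever $t\in\cH$ is killed by all $y\in Y'$.
\end{definition}

\begin{proposition}\label{limit}
If every $y\in Y$ is Galois, then so is every limit $x$ of $Y$.
\end{proposition}

\begin{proof}
Put $H=\CG$ and $\T=\T(Y)$. Let $\Gamma$ be the Galois group of the maximal extension of $k$ unramified outside $S$ and $\infty$. Choose odd parameters $R_y:\Gamma\to H(\Qlb)$ matching the $y\in Y$, and an embedding $H\subset\GL_N$ over $\Z$.

The coefficients of the characteristic polynomial of $(R_y(\gamma))_y$ are continuous in $\gamma$. They lie in $\T$ at Frobenius elements by \eqref{satake}, and hence everywhere. Applying $x$ gives a continuous determinant on $\Gamma$ with values in a compact subring of $\C_\ell$. The closed ring generated by its coefficients is topologically finitely generated \cite[Prop.~3.7]{Che}. It is therefore generated by coefficients at finitely many Frobenius elements. These are algebraic, so the ring lies in a finite extension $E/\Q_\ell$.

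Let $\T'\subset\prod_y\Qlb$ be the $\T[1/\ell]$-algebra generated by the elements
\[\Theta(f)(\gamma_1,\dots,\gamma_j)=\bigl(f(R_y(\gamma_1),\dots,R_y(\gamma_j))\bigr)_y,\qquad f\in\Q[H^j]^{H^\circ},\quad j\ge1.\]
The morphism $H^j/\!/H^\circ\to\GL_N^j/\!/\GL_N$ is finite \cite{Vin}, \cite[Theorem 1.1]{Mar}, and the functions on its target are generated by traces of words. So these elements are integral over the $\Q$-algebra generated by the traces. In particular $\T'$ is integral over $\T[1/\ell]$, and $x$ extends to a ring homomorphism $x':\T'\to\C_\ell$. We do not need $x'$ to be continuous.

Now $x'\circ\Theta$ is a pseudocharacter of the abstract group $\Gamma$ whose values are algebraic over $E$. By Lafforgue's theorem (\cite[Prop.~11.7]{Laf}, in the form stated in \cite[\S3.3]{BW}), it comes from a completely reducible homomorphism $R:\Gamma\to H(\Qlb)$. As a representation into $\GL_N$, $R$ is semisimple with continuous $E$-valued trace, so it is continuous \cite{Tay91}.

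By \eqref{satake}, $f(R(\Frob_v))=x(T_{f,v})$ for all invariant $f$ and all $v\notin S$. Thus $R$ matches $x$. Finally, the projection to $\Gal(k'/k)$, the map $d$ and the adjoint trace of a complex conjugation are given by invariant functions whose values do not depend on $y$. So $R$ is an odd parameter.
\end{proof}

\section{Congruences with forms on a definite group}\label{sec:cong}

Let $G=G(B)$ be a standard group, and let $\pi$ be as in Theorem \ref{main}. Choose $K=K^\ell K_\ell$, hyperspecial outside $S$, with $\pi^K\neq0$. Let $x$ be the eigensystem of $\pi$. We shrink $K_\ell$ freely, and in particular we assume that $K$ is neat.

\begin{proposition}\label{cong}
There is an $F$-algebra $B_0$ with positive involution, isomorphic to $(B,*)$ over $\A_f^\ell$, with the following property. Put $I=G(B_0)$, so that $I(\A_f^\ell)=G(\A_f^\ell)$. Then $x$ is a limit of the eigensystems occurring in functions on the finite sets
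\[X(K^\ell K'_\ell)=I(k)^+\backslash I(\A_f)/K^\ell K'_\ell,\qquad K'_\ell\subset I(k_\ell).\]
\end{proposition}

The group $I$ is an inner form of $G$, so it has the same $C$-group.

\subsection{Coherent cohomology}

Choose $z\in B\otimes\R$ with $z^2=-1$ and $z^*=-z$, such that $b\mapsto z^{-1}b^*z$ is positive. Its $G(k\otimes\R)^\circ$-conjugacy class $\cD$ is a hermitian symmetric domain. Let $V=B$, with $G$ acting on the left and $B^{\rm op}$ on the right. For a skew element $\beta_0\in B$ close to $z$, the form $\Psi(a,b)=\operatorname{Tr}_{B/\Q}(a^*b\beta_0)$ is alternating. Up to a fixed sign, it polarises every complex structure in $\cD$.

Thus each $z\in\cD$ gives a polarised abelian variety $A_z$, up to isogeny, with $H_1(A_z,\Q)=V$ and an action of $B^{\rm op}$. Each $\gamma\in G(k)^+$ gives a quasi-isogeny $A_z\to A_{\gamma z}$. Put $\cE_z=H^0(A_z,\Omega^1)$ and $\omega=\det\cE$. Fix a self-dual lattice $L\subset V$, and assume that $K_\ell$ preserves $L_\ell$.

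The quotient
\[\Sh_K=G(k)^+\backslash\cD\times G(\A_f)/K\]
is a finite union of arithmetic quotients of $\cD$. We view it over $\Qlb$, and write $\Sh_K^*$ and $\Sh_K^{\rm tor}$ for its minimal and toroidal compactifications.

Our hypothesis at infinity implies that $x$ occurs in some $H^i(\Sh_K^{\rm tor},\cV^{\rm sub})$, where $\cV$ is an automorphic vector bundle and $\cV^{\rm sub}$ is its subcanonical extension. This is \cite[Theorems 2.7 and 3.4]{Har90}, applied on each component. Since $\pi$ is $C$-algebraic, $\cV$ comes from an irreducible algebraic representation of the stabiliser of $z$. The part of this stabiliser in $G^{\rm der}$ acts faithfully on $\cE_z$. Hence $\cV$ is a summand of a bundle
\begin{equation}\label{bundle}
\cE^{\otimes a}\otimes(\cE^\vee)^{\otimes b}\otimes\chi,
\end{equation}
where $\chi$ is an algebraic character of $\Res_{k/\Q}D$. Sections of $\cV$ are equivariant functions $f(z,g)\in\cV_z$, and $\cH$ acts on them by right translation.

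We define an $\ell$-adic norm on \eqref{bundle}. At $(z,g)$, the lattice $g_\ell L_\ell$ singles out $A_z$ up to prime-to-$\ell$ isogeny. Its semi-abelian model over $\overline\Z_\ell$ gives a norm on $\cE_z$. We give the basis vector of $\chi$ the norm $|\chi(g_\ell)|^{-1}$.

The resulting norm descends to $\Sh_K$ and is invariant under $G(\A_f^\ell)$. On a finite cover of each component, it comes, up to a constant, from the Hodge bundle on an integral toroidal compactification of a Siegel variety \cite{FC}. It is therefore comparable with the norm defined by any integral model of the canonical extension of $\cV$.

\subsection{A basic Hecke orbit}

\begin{lemma}\label{basic}
There is $z_0\in\cD$ such that $A=A_{z_0}$ has good reduction $\overline A$ and such that $B_0=\operatorname{End}^0_{B^{\rm op}}(\overline A)$ satisfies $B_0\otimes_k\A_f^\ell=B\otimes_k\A_f^\ell$. Under this identification, the Rosati involution is $*$.
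\end{lemma}

\begin{proof}
We may treat the factors of $F$ separately. By weak approximation, choose a skew element $\beta\in B$ that is irreducible at all places above $\ell$ and is regular in the Lie algebra of a compact torus at infinity. Then $E=F[\beta]$ is a CM field of degree $n$ over $F$, with a single place above each $\ell$-adic place of $F$. Moreover, $E\otimes\R$ contains a point $z_0\in\cD$.

The algebra $E\otimes_FB^{\rm op}\cong M_n(E)$ acts on $A$, so $A$ has complex multiplication and good reduction. The Frobenius $\varpi$ of $\overline A$ over a large finite field is a Weil number in $E$. By the condition on the places of $E$, some power of $\varpi$ has the form $u\alpha$ with $u\in\cO_E^\times$ and $\alpha\in F$. Since $u/\overline u$ is a root of unity and $\varpi\overline\varpi\in\Q$, a further power lies in $F$.

By Tate's theorem, $B_0\otimes\A_f^\ell$ is therefore the full commutant of $B^{\rm op}$ on the prime-to-$\ell$ rational Tate module. This commutant is $B\otimes\A_f^\ell$, and both involutions are adjunction for $\Psi$.
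\end{proof}

We take this $B_0$ in Proposition \ref{cong}.

\begin{lemma}\label{periodic}
Let $f$ be an algebraic section over $\Sh_K$ of a bundle \eqref{bundle}, and let $\varepsilon>0$. There is a compact open subgroup $K'_\ell\subset I(k_\ell)$ such that
\[|f(z_0,\gamma g)-f(z_0,g)|\le\varepsilon\qquad\text{for all }g\in G(\A_f^\ell),\ \gamma\in I(k)^+\cap K'_\ell.\]
\end{lemma}

\begin{proof}
Choose $M_0$ such that $f$ is fixed by the subgroup of $\SU(B)(k_\ell)$ acting trivially on $L/\ell^{M_0}$. Then shrink $K_\ell$ so that it acts trivially on $L/\ell^{M_0}$. The set $(G(k)^+\cap K_\ell)\backslash G(\A_f^\ell)/K^\ell$ is finite. After replacing $f$ by finitely many translates, we may therefore assume that $g$ is the prime-to-$\ell$ part of $\zeta^{-1}$ for some $\zeta\in G(k)^+\cap K_\ell$.

Let $K_U^\ell\subset\U(B)(\A_f^\ell)$ be a small compact open subgroup. Let $\mathcal M/\overline\Z_\ell$ classify abelian schemes, up to prime-to-$\ell$ isogeny, equipped with:
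\begin{itemize}
\item a prime-to-$\ell$ polarisation, and a compatible action of the order of $B^{\rm op}$ preserving $L$;
\item a $K_U^\ell$-orbit of $B^{\rm op}$-linear isometries from $V\otimes_k\A_f^\ell$ to the rational Tate module;
\item an arbitrary homomorphism from $L/\ell^{M_0}$ to the $\ell^{M_0}$-torsion.
\end{itemize}
This is a scheme of finite type. By complex uniformisation, the variety for $\U(B)$ at this level is open and closed in its generic fibre. The same is true for $\SU(B)$, because a rational element whose determinant lies in that of a neat level has determinant $1$.

Restrict $f$ to the variety for $\SU(B)$, on which $\chi$ is trivial, and extend it by zero to a section $\tilde f$ on the generic fibre. For some $M_1$, the section $\ell^{M_1}\tilde f$ extends over $\mathcal M$.

The map $G(k)^+\to D(k)^+$ is surjective, by the Hasse principle for $\SU(B)$. Suppose that $\gamma$ is close to $1$ at $\ell$. By weak approximation for $\SU(B)$, there is then $\zeta'\in G(k)^+\cap K_\ell$ with $u=\zeta'\gamma\zeta^{-1}\in\SU(B)(\A_f^\ell)$. Transport the points $(\zeta z_0,1)$ and $(\zeta'z_0,u)$ to $A$ along the prime-to-$\ell$ quasi-isogenies $\zeta$ and $\zeta'$. This gives
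\[f(z_0,g)=\chi(\zeta)^{-1}\tilde f\bigl(A,\nu(\zeta)\Psi,g\bigr),\qquad
f(z_0,\gamma g)=\chi(\zeta')^{-1}\tilde f\bigl(A,\nu(\zeta')\Psi,\gamma g\bigr),\]
where both tuples carry the tautological level structure at $\ell$. Both are points of $\mathcal M(\overline\Z_\ell)$.

Fix $M$. By Drinfeld's rigidity lemma, a fixed power of $\ell$ times $\operatorname{End}(\overline A)$ lifts to $A\bmod\ell^M$. So, if $\gamma$ is close enough to $1$, it lifts to a prime-to-$\ell$ quasi-isogeny of $A\bmod\ell^M$ that is trivial on the $\ell^{M_0}$-torsion and on differentials. Since $\nu(\gamma)\nu(\zeta')=\nu(\zeta)$, this lift is an isomorphism between the two tuples modulo $\ell^M$. Hence the two values of $\ell^{M_1}\tilde f$ are integral and congruent modulo $\ell^M$.

Finally, $\chi(\zeta)$ is a unit and $\chi(\zeta)/\chi(\zeta')=\chi(\gamma)$ is close to $1$. None of the conditions on $\gamma$ depends on $\zeta$.
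\end{proof}

\subsection{Hasse invariants}

Let $\mathrm{HT}:V_\ell^\vee\to\cE_z\otimes\C_\ell$ be the Hodge--Tate map of $A_z$. Fix a symplectic basis of $L^\vee$, and let $J_1,J_2,\dots$ be its subsets containing one vector from each hyperbolic pair. Put
\[p_j(z,g)=\bigwedge_{b\in J_j}\mathrm{HT}(g_\ell b)\in\omega_z\otimes\C_\ell.\]
These functions do not depend on $g^\ell$. They are $G(k)^+$-equivariant, because $\mathrm{HT}$ is functorial for all quasi-isogenies.

Give $\omega$ the norm $\|\cdot\|$ whose unit ball is spanned by the top wedge products of $\mathrm{HT}(g_\ell L_\ell^\vee)$. The kernel of $\mathrm{HT}\circ g_\ell$ over $\C_\ell$ is Lagrangian, so $\max_j\|p_j\|=1$. Right translation by an element acting trivially on $L/\ell^N$ changes $p_j$ by at most $|\ell^N|$.

\begin{lemma}\label{hasse}
Let $N\ge1$. After shrinking $K_\ell$, there are $a\ge1$ and sections $\sigma_j\in H^0(\Sh^*_{K,\C_\ell},\omega^a)$, without common zeros, such that $\|\sigma_j-p_j^a\|\le|\ell^N|$ on $\cD\times G(\A_f)$.
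\end{lemma}

\begin{proof}
First consider the Siegel variety of $(V,\Psi)$, with a fixed tame level. At a sufficiently deep level at $\ell$, its minimal compactification has a projective model carrying an ample model of $\omega$ that is generated modulo $\ell^N$ by the $p_j$ \cite[Lemma II.1.1 and the proof of Theorem IV.3.1]{Sch}. By Serre vanishing, large powers of the $p_j\bmod\ell^N$ lift to global sections $\sigma'_j$.

By pulling back, it suffices to treat $G=\GU(B)$. By weak approximation, each component of $\Sh_K$ is then $\Delta\backslash\cD\times\{g\}$ with $g_\ell=1$. Choose a normal subgroup $\Delta'$ of $\Delta$, of finite index in $\Delta\cap\U(B)$, such that $\Delta'\backslash\cD$ maps to the Siegel variety above.

For small $K_\ell$, every $\Delta$-translate of $\sigma'_j$ satisfies the same congruence as $\sigma'_j$. Take the product of the translates under the finite group $\Delta/\Delta'(\Delta\cap Z_G)$. This product descends to the component and approximates a power of $p_j$.

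The inequality $|\gamma^*\sigma'_j-\sigma'_j|\le|\ell^N|\max_i|\sigma'_i|$ extends to the boundary by continuity. So the products have no common zero. Raising them to powers makes $a$ the same on all components.
\end{proof}

\subsection{Proof of Proposition \ref{cong}}

Shrink $K_\ell$ as in Lemma \ref{hasse} with $N=1$. Since $\omega$ is ample, the $\sigma_j$ define a finite map to projective space. Hence the loci $\cU_j$ where $|\sigma_j|$ is maximal form an affinoid cover of $\Sh^*_{K,\C_\ell}$. In the interior, $\cU_j$ is defined by $\|p_j\|=1$. So the cover is independent of the choice of the $\sigma_j$, and it is preserved by the Hecke correspondences in $\cH$.

Let $\cF$ be the direct image of $\cV^{\rm sub}$ on $\Sh_K^*$. The higher direct images vanish: this is \cite{LS} on a finite cover of PEL type, and it descends by taking invariants. Thus the \v Cech complex of $\cF$ computes $H^\bullet(\Sh_K^{\rm tor},\cV^{\rm sub})$ with its Hecke action. Its terms are Banach spaces for the supremum norm, on which $\cH$ acts with norm at most $1$. Its cohomology is finite dimensional, so the coboundaries are closed.

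Choose a cocycle $f=(f_{\mathbf j})$ with $\|f\|\le1$ that represents a non-zero $x$-eigenclass. If $C^{-1}$ is its distance from the coboundaries, then
\begin{equation}\label{bound}
|x(t)|\le C\|tf\|\qquad(t\in\cH).
\end{equation}

Now fix $N$, and take the level and the sections given by Lemma \ref{hasse}. For a multi-index $\mathbf j$, put $\sigma=\prod_{j\in\mathbf j}\sigma_j$ and $p=\prod_{j\in\mathbf j}p_j^a$. The preimage of $\cU_{\mathbf j}$ is a Weierstrass domain in the affine variety $\sigma\ne0$. So $f_{\mathbf j}$ is within $|\ell^N|$ of $f'/\sigma^b$, for some $b$ and some global section $f'$ of a twist of $\cF$ by a power of $\omega$. It is then also within $|\ell^N|$ of $f'/p^b$. Since $p$ does not depend on $g^\ell$, we have $t(f'/p^b)=(tf')/p^b$. Therefore
\[\|tf_{\mathbf j}\|\le\max\Bigl(|\ell^N|,\ \sup_{\cU_{\mathbf j}}|(tf')/p^b|\Bigr).\]

The last term is a seminorm of $tf'$, which lies in a fixed finite dimensional space of sections. Since $G(k)^+z_0$ is dense in $\cD$, this seminorm is bounded by a constant times the maximum of finitely many values $|(tf')(z_0,g)|$ with $g\in G(\A_f)$.

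Apply Lemma \ref{periodic} to the translates of $f'$ by the $\ell$-components of these $g$. Modulo vectors of norm at most $\varepsilon$, each translate defines a function on a Hecke-stable subset of some $X(K^\ell K'_\ell)$. So, if $t$ kills all $\Z_\ell$-valued functions on $X(K^\ell K'_\ell)$, then our finitely many values are at most $\varepsilon$. For small enough $K'_\ell$, such a $t$ satisfies $\|tf\|\le|\ell^N|$, and hence $|x(t)|\le C|\ell^N|$ by \eqref{bound}. Since $\cH$ acts semisimply on $\Qlb$-valued functions on $X(K^\ell K'_\ell)$, this proves the proposition.\qed

\section{Galois representations for definite groups}\label{sec:def}

\begin{theorem}\label{definite}
Let $I=G(B_0)$ be a standard group with positive involution. Suppose that $K$ is hyperspecial and $F/k$ is unramified outside $S$. Then every eigensystem occurring in functions on $X(K)=I(k)^+\backslash I(\A_f)/K$ is Galois.
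\end{theorem}

Until \S\ref{sec:centres}, we assume that $k=F^+$ and $I=\GU(B_0)$. We fix $K^\ell$, a place $v_0\mid\ell$ and a real place $\tau_0$.

\subsection{Elliptic idempotents}

Let $\mathsf G$ be an inner form of $\GU(B_0)$ or $\U(B_0)$ over $F^+_{v_0}$, with Lie algebra $\mathfrak g$. Let $\langle\,,\rangle$ be the $\Q_\ell$-valued reduced trace form on $\mathfrak g$, and let $\psi$ be a character of $\Q_\ell$ with kernel $\Z_\ell$. We write $\Lambda^\perp$ for the dual of a lattice $\Lambda\subset\mathfrak g$. We use $\exp$ only on elements with small eigenvalues, where it is injective and respects conjugacy and stable conjugacy.

\begin{definition}
Suppose that $J=\exp\Lambda$ is a group, that $\theta(\exp X)=\psi(\langle\beta,X\rangle)$ is a character of $J$, and that every element of $\beta+\Lambda^\perp$ is irreducible. The idempotent attached to $(J,\theta)$ is the \emph{elliptic idempotent} of $(\Lambda,\beta)$.
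\end{definition}

Composed with $\exp$, this idempotent is a positive multiple of the Fourier transform of the characteristic function of $\beta+\Lambda^\perp$. If $\beta+\Lambda^\perp$ is any coset of irreducible elements, then $(\ell^a\Lambda,\ell^{-a}\beta)$ defines an elliptic idempotent for all large $a$, by the Campbell--Hausdorff formula.

We will use Waldspurger's theorem that endoscopic transfer on Lie algebras commutes with the Fourier transform up to a non-zero constant \cite{Wal,Ngo}.

\begin{lemma}\label{idem}
\begin{enumerate}
\item An elliptic idempotent has vanishing constant terms. It kills every representation induced from a proper parabolic subgroup.
\item Its transfer to the localisation at $v_0$ of any proper elliptic endoscopic group over $F^+$ is zero.
\item Let $\beta+\Lambda^\perp$ consist of irreducible elements, and let $e$ be the idempotent of $(\ell^a\Lambda,\ell^{-a}\beta)$ with $a$ large. On each inner form of $\mathsf G$, there are elliptic idempotents $e_i$ and real numbers $c_i>0$ such that the stable orbital integrals of $e$ and $\sum c_ie_i$ agree up to a non-zero constant.
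\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mathfrak p$ be a proper parabolic subalgebra, with nilradical $\mathfrak n$. It contains no irreducible element, so $\beta\notin\Lambda^\perp+\mathfrak p=(\Lambda\cap\mathfrak n)^\perp$. Thus $\theta$ is non-trivial on the intersection of $J$ with every such unipotent radical, and both claims follow.

(2) Over $F$, the endoscopic group becomes a proper Levi subgroup. So the elements of $\mathfrak g$ that come from it have reducible characteristic polynomial over $F_w$. Hence the characteristic function of $\beta+\Lambda^\perp$ has transfer zero, and so does its Fourier transform. That is, the relevant $\kappa$-orbital integrals vanish, and $\exp$ carries this statement to the group.

(3) On the irreducible locus, the characteristic polynomial is a submersion, with the same image for all inner forms (\S\ref{sec:unitary}). Stable orbital integrals are integrals along its fibres. So the characteristic function of $\beta+\Lambda^\perp$ has the same stable orbital integrals as some non-negative test function on the irreducible locus of the inner form. That function is a positive combination of characteristic functions of cosets $\beta_i+\Lambda_i^\perp$. Now scale by $\ell^{-a}$ and take Fourier transforms. Waldspurger's theorem applies because the quasi-split form is an endoscopic group of both groups.
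\end{proof}

\subsection{Two density statements}

Let $\T$ be the inverse limit, over $K_\ell$, of the images of $\cH$ in the endomorphisms of $\Z_\ell$-valued functions on $X(K^\ell K_\ell)$.

Fix an irreducible representation $\xi$ of $\Res_{F^+/\Q}I^{\rm ad}$ with regular highest weight. If $n=2m$, we require that the sums of $m$ entries of its infinitesimal character at $\tau_0$ be pairwise distinct. Let $\cA$ be the space of automorphic forms on $I$ of weight $\xi$, of level $K^\ell$ away from $\ell$, and of any level at $\ell$.

A lattice in $\xi$, over the integers $\cO$ of a finite extension of $\Q_\ell$, gives an integral structure on $\cA$ at each small level. Modulo $\ell^N$, and at small enough level, this is a sum of copies of the $\cO/\ell^N$-valued functions on $X(K^\ell K_\ell)$. Hence $\T$ acts continuously on $\cA$.

Choose an irreducible $\beta\in\operatorname{Lie}\SU(B_0)(F^+_{v_0})$. Define $\Lambda\subset\operatorname{Lie}I(F^+_{v_0})$ by $\Lambda^\perp=\ell\Z_\ell\beta+\Lambda_1$, where $\Lambda_1$ is a very small lattice compatible with the decomposition $\operatorname{Lie}I=\operatorname{Lie}\U(B_0)\oplus F^+_{v_0}$. Then $\beta+\Lambda^\perp$ consists of irreducible elements, and $\langle\beta,\Lambda\rangle=\ell^{-1}\Z_\ell$.

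Given $N$, let $J=\exp(\ell^a\Lambda)$ with $a\ge N$ large. The map
\[J\to\Z/\ell^N,\qquad \exp X\mapsto\ell^{1-a}\langle\beta,X\rangle\]
is a surjective homomorphism. Its kernel $J_0$ contains every element of $J$ that is central in $I$. The non-trivial characters of $J/J_0$ come from the pairs $(\ell^a\Lambda,\ell^{-a}u\ell^{-i}\beta)$, with $u$ a unit and $0\le i<N$. Since
\[u\ell^{-i}\beta+\Lambda^\perp\subset u\ell^{-i}(\beta+\Lambda^\perp),\]
they all define elliptic idempotents. We take $a$ so large that Lemma \ref{idem}(3) applies to each of them, both for $I$ and for $\U(B_0)$.

Let $Y$ be the set of eigensystems occurring in $e\cA$, where $e$ runs over these idempotents for all $N$. The next lemma is the congruence argument of \cite{FiS}.

\begin{lemma}\label{dense}
The map $\T\to\T(Y)$ is injective.
\end{lemma}

\begin{proof}
Let $t$ lie in the kernel. Let $M$ be the module of integral forms of level $J_0$ at $v_0$ and of very small level at the other places above $\ell$. At such levels the arithmetic stabilisers are central. So $J/J_0$ acts freely on the double cosets, and the trace $\operatorname{Tr}:M\to M^J$ is surjective.

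Since $t$ kills every non-trivial isotypic component for $J/J_0$, we have $tM\subset M^J$. Therefore
\[tM^J=\operatorname{Tr}(tM)=\ell^NtM\subset\ell^NM^J.\]
So $t$ kills the $\cO/\ell^N$-valued functions at this level. Letting $N$ grow and the level shrink gives $t=0$.
\end{proof}

Call $h\in\cH$ \emph{admissible} if it is a finite product $\prod_{v\in Q}h_v$ of non-zero $\Z$-valued functions $h_v\in\cH_v$ whose Satake transforms are invariant under multiplication by $Z(\widehat I)$. Such an $h_v$ is supported on the kernel of all unramified characters of $I(F_v^+)$.

The next lemma compares a rank estimate of Harris \cite{Har79} with equidistribution of Hecke eigenvalues as in \cite{Ser97}.

\begin{lemma}\label{nzd}
An admissible $h$ is not a zero divisor in $\T$.
\end{lemma}

\begin{proof}
For small $K_\ell$, the quotient of $K_\ell$ by the closure of $Z_I(F^+)\cap K$ acts freely on $X_\infty=\varprojlim X(K^\ell K'_\ell)$. Let $P$ be a uniform open subgroup of this quotient, of dimension $b$. Then $X_\infty$ is a union of $s$ copies of $P$, for some $s$. Put $P_a=P^{\ell^a}$ and $X_a=X_\infty/P_a$, so that $|X_a|=s\ell^{ab}$.

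A non-zero $t\in\T$ acts on $\Z_\ell[[X_\infty]]$ by a non-zero matrix over $\Z_\ell[[P]]$. Take a non-zero entry, and divide it by a power of $\ell$ so that it is non-zero modulo $\ell$. The graded ring of $\mathbf F_\ell[P/P_a]$ is $\mathbf F_\ell[T_1,\dots,T_b]/(T_i^{\ell^a})$. If the leading term of our entry has degree $u$, then multiplication by it is injective on the span of the monomials with all exponents less than $\ell^a-u$. Hence $t$ has rank at least $(\ell^a-u)^b$ on $\Q_\ell[X_a]$. This is a positive proportion of $|X_a|$.

It now suffices to show that the kernel of $h$ on $\C[X_a]$ has dimension $o(|X_a|)$. Let $f=(h^*h)^j$. The elements of $I(F^+)$ that contribute to diagonal entries of $f$ have images in a finite subset of $I^{\rm ad}(F^+)$, independent of $a$. These images tend to $1$ at $\ell$ as $a$ grows. So, for large $a$, only central elements contribute, and by the support condition they lie in $K_v$ for $v\in Q$. Thus $\tr(f\mid\C[X_a])=f(1)|X_a|$ for large $a$.

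It follows that the normalised spectral measures of $h^*h$ converge to the push-forward of the spherical Plancherel measure under $|\hat h|^2$. By Macdonald's formula, the Plancherel measure is absolutely continuous on the compact torus of tempered parameters. Since $\hat h$ is a non-zero Laurent polynomial, the limit measure has no mass at $0$.
\end{proof}

Put $Y_h=\{y\in Y:y(h)\neq0\}$. If $t\in\T$ vanishes on $Y_h$, then $ht$ vanishes on $Y$, so $t=0$ by the two lemmas. By compactness, $\T\to\T(Y_h)$ is a topological isomorphism. By Proposition \ref{limit}, \emph{it remains to find an admissible $h$ such that every $y\in Y_h$ is Galois.}

\subsection{Galois representations up to sign}\label{sec:uptosign}

Let $ST$ be the elliptic part of the stable trace formula of the quasi-split inner form. If the transfers of a test function $f$ to all proper elliptic endoscopic groups vanish, then the elliptic part of the trace formula for $f$ equals $ST(f^*)$, where $f^*$ is a stable transfer of $f$ \cite{Kot86,Kot88,Lab04}. For a definite group, the elliptic part is the whole trace. For similitude groups, we work modulo the archimedean centre and a small compact open subgroup of the finite centre, as in \cite{KSZ}.

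\begin{proposition}\label{uptosign}
For $y\in Y$, there is a parameter $R$, unramified outside $S$, that matches $y$ at split places $v\notin S$. At inert places $v\notin S$, $R(\Frob_v)^{\rm ss}$ is conjugate to $\pm s_v(y)$. The associated $\rho$ is semisimple, with the Hodge--Tate weights given by Theorem \ref{known}.
\end{proposition}

\begin{proof}
Let $\phi\in e\cA$ be an eigenform for $y$. By weak approximation, $\phi(g)\ne0$ for some $g$ that is trivial at $S$. Then $u\mapsto\phi(ug)$ is a non-zero eigenform on $\U(B_0)$, fixed by the corresponding idempotent. Its Satake parameters are the images of the $s_v(y)$.

Apply the trace formula of $\U(B_0)$ to the following test function: this idempotent at $v_0$, the idempotent of the level at the other places of $S$, and an arbitrary spherical function outside $S$. Transfer it to the quasi-split group $\U^*$, using Lemma \ref{idem}(3) at $v_0$ and the Euler--Poincar\'e function of $\xi$ at infinity. By Lemma \ref{idem}(2), the two elliptic parts agree up to a non-zero constant. By Lemma \ref{idem}(1), the terms for proper Levi subgroups vanish in Arthur's formula for $L^2$-Lefschetz numbers \cite[Theorem 6.1]{Art}. So the elliptic part for $\U^*$ is the trace on its discrete spectrum.

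By linear independence of characters, our Satake parameters are those of a discrete automorphic representation of $\U^*$ on which the test function has non-zero trace. This representation is cohomological for $\xi$. It is supercuspidal at $v_0$, and hence cuspidal. Theorem \ref{known} gives a parameter $\overline R$ for it.

The central character $\omega_y$ is a Hecke character of $F$ of finite order. Let $\lambda$ be the Galois character attached to $\omega_y^c$. Then $(\rho,\lambda,\epsilon)$ matches $s_v(y)$ at split places and $s_v(y)^2$ at inert places. The relation in Lemma \ref{lifts} holds at split Frobenius elements, and hence everywhere. Let $R$ be either lift, and apply Lemma \ref{inert}.
\end{proof}

If $n$ is odd, Lemma \ref{inert} now shows that every $y\in Y$ is Galois. From now on, $n=2m$.

\subsection{Generic monodromy}

Call $v\notin S$ \emph{exceptional} if its residue characteristic ramifies in $F$ or lies below a place of $S$. There are finitely many exceptional places, and none if $F^+=\Q$.

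For $y\in Y$ and $R$ as above, let $\cG$ and $\cG_F$ be the Zariski closures of $R(\Gamma_{F^+})$ and $R(\Gamma_F)$. By our choice of $\xi$, the representation $\bigwedge^m\rho$ has distinct Hodge--Tate weights at some embedding. So $r|_{\cG^\circ}$ is multiplicity free.

\begin{lemma}\label{generic}
There is an admissible $h$ such that, for all $y\in Y_h$:
\begin{enumerate}
\item every irreducible summand of $r|_{\cG^\circ}$ is stable under $\cG_F$;
\item at each inert exceptional $v$, $r(s_v(y))$ has an eigenvalue $\alpha$ such that $-\alpha$ is not an eigenvalue.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $H\subset\GL_n$ be the Zariski closure of the image of $\rho$. Since $\rho|_{H^\circ}$ is multiplicity free, the centraliser $C$ of $H^\circ$ is the centre of a Levi subgroup. Let $\mathcal N$ be the normaliser of $H^\circ C$. Then $H\subset\mathcal N$ and $\mathcal N^\circ=H^\circ C$. The group $H^\circ C$ is generated by $C$ and a connected semisimple subgroup of the Levi subgroup. So there are only finitely many possibilities for $\mathcal N$ up to conjugacy, independently of $y$.

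A matrix with multiplicatively independent eigenvalues generates a Zariski dense subgroup of a torus, so it cannot lie in $\mathcal N\setminus\mathcal N^\circ$. The characteristic polynomials of such matrices are Zariski dense. Hence those of $\mathcal N\setminus\mathcal N^\circ$ form a constructible set that is not dense. So there is a non-zero invariant function $f$ on $\GL_n$ that vanishes on $\mathcal N\setminus\mathcal N^\circ$ for every possible $\mathcal N$. We may take $f$ to be defined over $\Q$. Since $\mathcal N^\circ$ contains the scalars, we may also take it to be homogeneous of degree zero.

By Hermite's theorem, all extensions of $F$ that are unramified outside $S$ and have degree at most $\max|\mathcal N/\mathcal N^\circ|$ lie in one finite Galois extension $F'/F$. Choose places $w$ of $F$, above distinct split places $v\notin S$, whose Frobenius classes exhaust $\Gal(F'/F)$. Let $h_v$ be a non-zero integer multiple of the Hecke operator with eigenvalue $f(\rho(\Frob_w))$.

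If $y(h_v)\ne0$ for all these $v$, then $H\subset H^\circ C$. By multiplicity one, $C$ preserves each irreducible summand of $\bigwedge^m|_{H^\circ}$. This gives (1).

(2) In the notation of Lemma \ref{inert}, let $h_v$ have Satake transform proportional to $\prod(u^a-u^b)$, where $a\neq b$ run over $\{0,\pm1\}^m$. Let $\alpha$ be the eigenvalue of $r(s_v(y))$ on the highest weight line. If $y(h_v)\ne0$, then $\alpha^2$ is a simple eigenvalue of $r(s_v(y))^2$, which gives (2).

We take $h$ to be the product of all the $h_v$.
\end{proof}

\subsection{The signs at inert places}

By \cite[Prop.~2.6]{Kot86}, we may prescribe an inner form of $I$ at all places except $v_0$. Let $G'$ be an inner form that has signature $(m,m)$ at $\tau_0$, is definite at the other real places, and is isomorphic to $I$ at all finite places other than $v_0$.

The cocharacter that is $\pm(1^m,0^m;1)$ at $\tau_0$ and trivial elsewhere defines a Shimura datum of abelian type for $\Res_{F^+/\Q}G'$. Its dimension is $m^2$ and its reflex field is $F^+$. We choose the sign so that the associated representation of the $C$-group is $r$. Let $H_c^i$ be the compactly supported cohomology of this tower of Shimura varieties, with coefficients in the local system of weight $\xi$. We need two results about it.

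\begin{itemize}
\item[(LK)] \cite[Theorem 1]{KSZ}. Let $v\mid p$ with $p\ne\ell$, and let $f=f^p1_{K_p}$ with $K_p$ hyperspecial. For large $j$, the alternating trace of $f\times\Frob_v^j$ on $H_c^\bullet$ is a linear combination of the elliptic stable distributions of the elliptic endoscopic groups. They are evaluated at functions that are transfers of $f^p$ away from $p$ and $\infty$. For the quasi-split inner form, the function at $p$ has Satake transform $\tr r(s_v^j)$, and the function at $\infty$ is a non-zero multiple of the Euler--Poincar\'e function of $\xi$ (see \cite[\S7]{Kot90}).

\item[(ES)] \cite[\S6.1]{DHKZ}. Suppose that the Shimura variety is compact, as it is when $F^+\ne\Q$. Let $v\nmid\ell$, and let $\Pi$ be automorphic with $\Pi_v$ unramified. Then every eigenvalue of a Frobenius lift at $v$ on the $\Pi_f$-isotypic part of $H^i_c$ is an eigenvalue of $r(s_v(\Pi))$.
\end{itemize}

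The result of \cite{DHKZ} holds at any level and is phrased in terms of the Fargues--Scholze parameter. That parameter is compatible with products, restriction of scalars, parabolic induction and class field theory \cite[Theorem I.9.6]{FaS}. Hence its component at $v$ is the Satake parameter, which gives (ES).

\begin{proposition}\label{signs}
For $h$ as in Lemma \ref{generic}, every $y\in Y_h$ is Galois.
\end{proposition}

\begin{proof}
Suppose that $y$ occurs in $e\cA$ at level $K^{v_0}$ away from $v_0$. We work at this level throughout. For any eigensystem $y'$, let $a(y')\ge0$ be its multiplicity in this space. Let $\sum c_ie_i$ be the transfer of $e$ to $G'$ given by Lemma \ref{idem}(3).

\emph{Step 1: a positive combination of characters.} The cohomology of the Borel--Serre boundary is built from parabolically induced representations, so each $e_i$ kills it. Since $\xi$ is regular, ordinary cohomology vanishes below the middle degree \cite{LiS}. Dually, compactly supported cohomology vanishes above it. Hence $e_iH_c^\bullet$ is concentrated in degree $m^2$.

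By Lemma \ref{idem}(2), only the quasi-split inner form contributes to (LK) and to the trace formula for $I$. Comparing the two gives a constant $\kappa\ne0$ such that
\begin{equation}\label{compare}
\sum_ic_i\tr\bigl(t\times\Frob_v^j\mid e_iH_c^{m^2}\bigr)=\kappa\sum_{y'}a(y')\,y'(t)\,\tr r\bigl(s_v(y')^j\bigr).
\end{equation}
Here $v\notin S$ is not exceptional, $t\in\cH\otimes\Qlb$ is supported away from the residue characteristic of $v$, and $j$ is large. Both sides are finite sums of exponentials in $j$, so the identity also holds for $j=1$.

Write $y'\approx y$ if $y'$ and $y$ agree at almost all places and at all exceptional places. Let $W_i$ be the sum of the generalised eigenspaces in $e_iH_c^{m^2}$ for the $y'\approx y$, semisimplified as a representation of $\Gamma_{F^+}$. Put
\[\Theta=\sum_ic_i\tr W_i,\qquad M=\sum_{y'\approx y}a(y')>0.\]
For each $v$, we can choose $t$ in \eqref{compare} to project onto this equivalence class on both sides. Hence, at all non-exceptional $v\notin S$,
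\begin{equation}\label{theta}
\Theta(\Frob_v)=\kappa\sum_{y'\approx y}a(y')\tr r(s_v(y')).
\end{equation}

The $y'$ that contribute have the same $\rho$ and $\lambda$, by Chebotarev's theorem. So, by Proposition \ref{uptosign}, each $s_v(y')$ is conjugate to $\pm R(\Frob_v)^{\rm ss}$, with sign $+$ at split places. For almost all $v$, the $s_v(y')$ coincide. Applying Chebotarev's theorem again gives
\begin{equation}\label{square}
\Theta=\kappa M\tr(r\circ R)\ \text{ on }\Gamma_F,\qquad \Theta^2=\bigl(\kappa M\tr(r\circ R)\bigr)^2\ \text{ on }\Gamma_{F^+}.
\end{equation}

\emph{Step 2: the sign is constant.} Since all the $c_i$ are positive, the first identity shows that every irreducible constituent of $W_i|_{\Gamma_F}$ occurs in $r\circ R|_{\Gamma_F}$. So $W_i$ extends to an algebraic representation of $\cG=\cG_F\rtimes\langle R(c)\rangle$, and $\Theta$ is a regular function on $\cG$. By \eqref{square}, we have $\Theta=\pm\kappa M\tr r$ on each connected component.

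We claim that the sign can be taken to be constant on $\cG\setminus\cG_F$. This is clear if $\tr r$ vanishes there. Otherwise, some element of $\cG\setminus\cG_F$ preserves an irreducible summand $V_0$ of $r|_{\cG^\circ}$. By Lemma \ref{generic}(1), $V_0$ is then stable under $\cG$.

By the same lemma and multiplicity one, the $V_0$-isotypic part of $W_i|_{\cG^\circ}$ is a multiple of $V_0$ as a representation of $\cG_F$. As a representation of $\cG$, it is therefore a sum of copies of $V_0$ and of its twist by the character of $\cG/\cG_F$. So, on $\cG\setminus\cG_F$, these parts contribute $b\tr V_0$ to $\Theta$, for a single constant $b$.

On a component $g\cG^\circ$, expand $\Theta=\pm\kappa M\tr r$ in matrix coefficients of $\cG^\circ$, and compare the terms belonging to $V_0$. We find that $b\tr V_0=\pm\kappa M\tr V_0$ on that component. By Burnside's theorem, $\tr V_0$ does not vanish identically there. So the sign is $b/\kappa M$, which proves the claim.

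After replacing $R$ by the other lift if necessary, we have $\Theta=\kappa M\tr(r\circ R)$ on all of $\Gamma_{F^+}$.

\emph{Step 3: every inert place.} Let $v\notin S$ be inert and not exceptional. If $\tr r(R(\Frob_v))=0$, then $R$ matches $y$ at $v$ by Lemma \ref{inert}. Otherwise, \eqref{theta} reads
\[\sum_{y'\approx y}\pm a(y')=\sum_{y'\approx y}a(y').\]
So every sign is $+$, including the sign for $y$.

Finally, let $v$ be inert and exceptional. Every constituent of $r\circ R$ occurs in some $W_i$. By (ES), every eigenvalue of $r(R(\Frob_v))$ is therefore an eigenvalue of $r(s_v(y))$. By Lemma \ref{generic}(2), this rules out the sign $-$.
\end{proof}

This proves Theorem \ref{definite} for $I=\GU(B_0)$.

\subsection{Other centres}\label{sec:centres}

\begin{proof}[Proof of Theorem \ref{definite}]
Let $y$ occur on $X(K)$, and fix $v_1\notin S$. The group $I$ is the kernel of a surjection
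\[q:I_2=\GU(B_0)\times D\to D_0.\]
The intersection of $I(k\otimes\R)$ with $I_2(k\otimes\R)^\circ$ is connected, since it maps onto $D(k\otimes\R)^\circ$ with connected fibres.

Choose a level $K_2$ for $I_2$, hyperspecial outside $S$, with $K_2\cap I(\A_f)=K$. The image under $q$ of the central elements of $I_2(k)^+\cap K_2$ is an arithmetic subgroup of $D_0(k)$. By Chevalley's theorem \cite{Chv}, it contains a congruence subgroup whose modulus is supported on a finite set $S'$ disjoint from $S\cup\{v_1\}$. Shrink $K_2$ at $S'$ by imposing this congruence condition on its image under $q$.

Then $X(K)$ injects into $I_2(k)^+\backslash I_2(\A_f)/K_2$. Indeed, suppose that $g'=\gamma gk_2$ with $g,g'\in I(\A_f)$. We have $q(\gamma)=q(u)$ for some central $u\in I_2(k)^+\cap K_2$. Hence $\gamma u^{-1}\in I(k)^+$ and $uk_2\in K$.

Restriction of functions is therefore surjective. So, outside $S\cup S'$, the Satake parameters of $y$ are the images of those of an eigensystem $y_2$ of $I_2$. Now $y_2$ is a product of eigensystems of groups of the kind already treated and a finite order Hecke character of $D$. The latter has a parameter with finite image, by class field theory for tori \cite{Lan}. Thus $y_2$ is Galois, by \S\ref{sec:C}.

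Projecting to ${}^CI$ gives an odd parameter that matches $y$ outside $S\cup S'$, and in particular at $v_1$. We conclude by Lemma \ref{oneplace}.
\end{proof}

\section{Galois representations in low weight}

We now prove Theorem \ref{main}.

\subsection{The unramified places}

Suppose first that $G$ is standard and that $S$ contains the places ramified in $F/k$. Then the eigensystem of $\pi$ is Galois, by Proposition \ref{cong}, Theorem \ref{definite} and Proposition \ref{limit}.

Now let $G$ be arbitrary, and fix a place $v_1\nmid\ell$ where $G$ and $\pi$ are unramified. Our hypothesis on $\pi$ implies that $G^{\rm ad}(k\otimes\R)$ has a compact maximal torus. By the classification of groups of type $A$, it follows that $G^{\rm ad}=\GU(B)^{\rm ad}$ for some $B$ as in \S\ref{sec:unitary}. On factors of type $A_1$, the CM extension can be chosen freely. So we may assume that $F/k$ is unramified at $v_1$.

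The group $G_1=G\times_{G^{\rm ad}}\GU(B)$ is standard. It is a central extension of $G$ by the induced torus $Z_1=\Res_{F/k}\Gm$. The pull-back $\pi_1$ of $\pi$ satisfies our hypotheses and is unramified at $v_1$. So there is an odd parameter $R_1$ that matches $\pi_1$ at $v_1$ and at almost all other places.

By Shapiro's lemma, the image of $R_1$ in ${}^LZ_1$ is given by Galois characters of the factors of $F$. These are trivial on almost all Frobenius elements, so they are trivial. Hence, after conjugation, $R_1$ is a parameter of $G$.

Suppose that two elements of $\CG$ over a Galois element $\sigma$ are conjugate by $g\in\hG_1$. The image of $g$ in $\widehat Z_1$ is fixed by $\sigma$. The group $\widehat Z_1^\sigma$ is connected, so it is the image of $Z(\hG_1)^\sigma$. We can therefore modify $g$ to lie in $\hG$. Thus $R_1$ matches $\pi$ wherever it matches $\pi_1$.

By Lemma \ref{oneplace}, there is an odd parameter $R_\pi$ satisfying (1) and (2).

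\subsection{Complex conjugation}

Let $v$ be a real place. Let $\phi_v$ be the Langlands parameter of $\pi_v$, and write $\phi_v(z)=z^a\overline z^{\,b}$ on $\C^\times$, with $a,b\in\delta+X_*(\widehat T)$. The predicted class is that of the involution
\[\alpha_v=\bigl((a+b)(i)\,\phi_v(j),\ i\bigr)\in\CG.\]
For a discrete series or a limit of discrete series, $a+b$ is central and $\phi_v(j)$ acts by inversion on $\widehat T^{\rm der}=\widehat T\cap\hG^{\rm der}$. So conjugation by $\alpha_v$, which we denote by $\vartheta$, is a Chevalley involution of $\hG^{\rm der}$.

By a theorem of Cartan, the Chevalley involutions form a single conjugacy class, characterised by the trace in our definition of oddness. After conjugation, we therefore have $R_\pi(c)=z\alpha_v$ with $z\in Z(\hG)$.

Let $Z$ be the connected centre of $G$, so that $\widehat Z=\widehat T/\widehat T^{\rm der}$. The central character of $\pi$ is an algebraic Hecke character of $Z$. By class field theory for tori \cite{Lan,Bir}, its $\ell$-adic avatar has a parameter $\Gamma_k\to{}^LZ(\Qlb)$, and this parameter sends $c$ to the class of the image of $\alpha_v$. By (2) and Chebotarev's theorem, it agrees with the image of $R_\pi$ on all invariant functions. So the images of $R_\pi(c)$ and $\alpha_v$ in ${}^LZ$ are conjugate.

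This means that $z=t\vartheta(t)^{-1}u$ with $t\in\widehat T$ and $u\in\widehat T^{\rm der}$. Choose $u_1\in\widehat T^{\rm der}$ with $u=u_1^2=u_1\vartheta(u_1)^{-1}$. Then $tu_1$ conjugates $\alpha_v$ to $R_\pi(c)$. This proves (3) and completes the proof of Theorem \ref{main}.\qed

\subsection{The remaining parts of the conjecture}

The conjecture of Buzzard--Gee also predicts that Frobenius elements are semisimple and that $R_\pi$ is de Rham above $\ell$, with prescribed weights. We prove neither statement here. Nor do we claim that $R_\pi$ is unique up to conjugacy; the examples in \cite[\S3.6]{BW} show why Frobenius classes need not determine it. Finally, degenerate limits of discrete series do not contribute to coherent cohomology, so Section \ref{sec:cong} does not apply to them.

\begin{thebibliography}{DHKZ}\small
\bibitem[Art]{Art} J. Arthur, The $L^2$-Lefschetz numbers of Hecke operators, \emph{Invent. Math.} 97 (1989).
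\bibitem[BC]{BC} J. Bella\"iche, G. Chenevier, The sign of Galois representations attached to automorphic forms for unitary groups, \emph{Compos. Math.} 147 (2011).
\bibitem[BG]{BG} K. Buzzard, T. Gee, The conjectural connections between automorphic representations and Galois representations, arXiv:1009.0785.
\bibitem[Bir]{Bir} C. Birkbeck, On the $p$-adic Langlands correspondence for algebraic tori, \emph{J. Th\'eor. Nombres Bordeaux} 32 (2020).
\bibitem[BP]{BP} G. Boxer, V. Pilloni, Higher Coleman theory, arXiv:2110.10251.
\bibitem[BW]{BW} T. Berger, A. Weiss, Lafforgue pseudocharacters and parities of limits of Galois representations, arXiv:2009.13980.
\bibitem[CH]{CH} G. Chenevier, M. Harris, Construction of automorphic Galois representations, II, \emph{Camb. J. Math.} 1 (2013).
\bibitem[Che]{Che} G. Chenevier, The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings, in \emph{Automorphic forms and Galois representations I} (2014).
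\bibitem[Chv]{Chv} C. Chevalley, Deux th\'eor\`emes d'arithm\'etique, \emph{J. Math. Soc. Japan} 3 (1951).
\bibitem[DHKZ]{DHKZ} P. Daniels, P. van Hoften, D. Kim, M. Zhang, Igusa stacks and the cohomology of Shimura varieties II, arXiv:2603.24921.
\bibitem[DLP]{DLP} L. Demb\'el\'e, D. Loeffler, A. Pacetti, Non-paritious Hilbert modular forms, arXiv:1612.06625.
\bibitem[EP]{EP} M. Emerton, V. Pa\v sk\=unas, On the density of supercuspidal points of fixed regular weight in local deformation rings and global Hecke algebras, \emph{J. \'Ec. polytech. Math.} 7 (2020).
\bibitem[FaS]{FaS} L. Fargues, P. Scholze, Geometrization of the local Langlands correspondence, arXiv:2102.13459.
\bibitem[FC]{FC} G. Faltings, C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.
\bibitem[FiS]{FiS} J. Fintzen, S. W. Shin, Congruences of algebraic automorphic forms and supercuspidal representations, with appendices by V. Pa\v sk\=unas and R. Beuzart-Plessis, arXiv:2009.08476.
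\bibitem[GK]{GK} W. Goldring, J.-S. Koskivirta, Strata Hasse invariants, Hecke algebras and Galois representations, \emph{Invent. Math.} 217 (2019).
\bibitem[Har79]{Har79} M. Harris, $p$-adic representations arising from descent on abelian varieties, \emph{Compos. Math.} 39 (1979); correction, 121 (2000).
\bibitem[Har90]{Har90} M. Harris, Automorphic forms and the cohomology of vector bundles on Shimura varieties, in \emph{Automorphic forms, Shimura varieties, and $L$-functions II} (1990).
\bibitem[How]{How} S. Howe, The $p$-adic Jacquet--Langlands correspondence and a question of Serre, \emph{Compos. Math.} 158 (2022).
\bibitem[Jar]{Jar} F. Jarvis, On Galois representations associated to Hilbert modular forms, \emph{J. reine angew. Math.} 491 (1997).
\bibitem[Kot86]{Kot86} R. Kottwitz, Stable trace formula: elliptic singular terms, \emph{Math. Ann.} 275 (1986).
\bibitem[Kot88]{Kot88} R. Kottwitz, Tamagawa numbers, \emph{Ann. of Math.} 127 (1988).
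\bibitem[Kot90]{Kot90} R. Kottwitz, Shimura varieties and $\lambda$-adic representations, in \emph{Automorphic forms, Shimura varieties, and $L$-functions I} (1990).
\bibitem[Kot92]{Kot92} R. Kottwitz, On the $\lambda$-adic representations associated to some simple Shimura varieties, \emph{Invent. Math.} 108 (1992).
\bibitem[KS1]{KS1} A. Kret, S. W. Shin, Galois representations for general symplectic groups, \emph{J. Eur. Math. Soc.} 25 (2023).
\bibitem[KS2]{KS2} A. Kret, S. W. Shin, Galois representations for even general special orthogonal groups, arXiv:2010.08408.
\bibitem[KSZ]{KSZ} M. Kisin, S. W. Shin, Y. Zhu, The stable trace formula for Shimura varieties of abelian type, arXiv:2110.05381, version of November 2026.
\bibitem[Lab04]{Lab04} J.-P. Labesse, Stable twisted trace formula: elliptic terms, \emph{J. Inst. Math. Jussieu} 3 (2004).
\bibitem[Lab11]{Lab11} J.-P. Labesse, Changement de base CM et s\'eries discr\`etes, in \emph{On the stabilization of the trace formula} (2011).
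\bibitem[Laf]{Laf} V. Lafforgue, Chtoucas pour les groupes r\'eductifs et param\'etrisation de Langlands globale, \emph{J. Amer. Math. Soc.} 31 (2018).
\bibitem[Lan]{Lan} R. Langlands, Representations of abelian algebraic groups, \emph{Pacific J. Math.} 181 (1997).
\bibitem[LiS]{LiS} J.-S. Li, J. Schwermer, On the Eisenstein cohomology of arithmetic groups, \emph{Duke Math. J.} 123 (2004).
\bibitem[LS]{LS} K.-W. Lan, B. Stroh, Relative cohomology of cuspidal forms on PEL-type Shimura varieties, \emph{Algebra Number Theory} 8 (2014).
\bibitem[Mar]{Mar} B. Martin, Reductive subgroups of reductive groups in nonzero characteristic, \emph{J. Algebra} 262 (2003).
\bibitem[Mor]{Mor} S. Morel, \emph{On the cohomology of certain noncompact Shimura varieties}, Ann. of Math. Stud. 173, 2010.
\bibitem[Ng\^o]{Ngo} B. C. Ng\^o, Le lemme fondamental pour les alg\`ebres de Lie, \emph{Publ. Math. IH\'ES} 111 (2010).
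\bibitem[PQ]{PQ} V. Pa\v sk\=unas, J. Quast, On local Galois deformation rings: generalised reductive groups, arXiv:2404.14622.
\bibitem[PS]{PS} V. Pilloni, B. Stroh, Cohomologie coh\'erente et repr\'esentations galoisiennes, \emph{Ann. Math. Qu\'ebec} 40 (2016).
\bibitem[Sch]{Sch} P. Scholze, On torsion in the cohomology of locally symmetric varieties, arXiv:1306.2070; \emph{Ann. of Math.} 182 (2015).
\bibitem[Ser96]{Ser96} J.-P. Serre, Two letters on quaternions and modular forms (mod $p$), \emph{Israel J. Math.} 95 (1996).
\bibitem[Ser97]{Ser97} J.-P. Serre, R\'epartition asymptotique des valeurs propres de l'op\'erateur de Hecke $T_p$, \emph{J. Amer. Math. Soc.} 10 (1997).
\bibitem[Shi]{Shi} S. W. Shin, On the cohomological base change for unitary similitude groups, appendix to a paper of W. Goldring, \emph{Compos. Math.} 150 (2014).
\bibitem[Tay89]{Tay89} R. Taylor, On Galois representations associated to Hilbert modular forms, \emph{Invent. Math.} 98 (1989).
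\bibitem[Tay91]{Tay91} R. Taylor, Galois representations associated to Siegel modular forms of low weight, \emph{Duke Math. J.} 63 (1991).
\bibitem[Vin]{Vin} E. Vinberg, On invariants of a set of matrices, \emph{J. Lie Theory} 6 (1996).
\bibitem[Wal]{Wal} J.-L. Waldspurger, Le lemme fondamental implique le transfert, \emph{Compos. Math.} 105 (1997).
\bibitem[Zhu]{Zhu} X. Zhu, A note on integral Satake isomorphisms, arXiv:2005.13056.
\end{thebibliography}
\end{document}
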